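\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\MM}{MM}
\newcommand{\F}{\mathbb F}
\newcommand{\softO}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\setlist{topsep=4pt,itemsep=2pt,parsep=0pt}

\title{Shortest Even Directed Cycles in Subcubic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

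\begin{document}
\maketitle

\begin{abstract}
We give randomized algorithms for shortest even cycles in a directed
graph with $n$ vertices and $m\ge n$ arcs. The length of a shortest even
cycle, together with the set of all arcs that lie on one, is computed in
$\softO(\min\{mn,n^{2.528}\})$ time. A shortest even cycle is found in
$\softO(\min\{n^2\sqrt m,n^{2.764}\})$ time. The previous general bounds,
due to Chen, Cui, Li, Miao, and Wang~\cite{CCL26}, were
$\softO(n^{\omega+1})$ and $\softO(n^4)$, and neither is subcubic for any
value of the matrix multiplication exponent $\omega$.

Our algorithms work with the sum $\Phi$ of the odd permutation monomials
in characteristic two. The derivative of $\Phi(I+zW)/\det(I+zW)$ is a sum
of one term for each vertex and one for each arc. In a graph without
short even cycles, many $2\times2$ minors of $(I+zW)^{-1}$ vanish to high
order, and this allows the arc terms to be added in large groups.
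\end{abstract}

\section{Introduction}
\label{sec:intro}

For an $n\times n$ matrix $A$ over a commutative ring of characteristic
two, the odd-permutation sum is
\[
  \Phi(A)=\sum_{\substack{\pi\in S_n\\ \pi\text{ odd}}}
          \ \prod_{u=1}^n A_{u,\pi(u)}.
\]
If $W$ is a generically weighted adjacency matrix of a directed graph,
then the lowest power of $z$ in $\Phi(I+zW)$ is the length $\ell$ of a
shortest even cycle. Bj\"orklund, Husfeldt, and Kaski~\cite{BHK24} used
this fact to compute $\ell$ in randomized polynomial time. Chen, Cui, Li,
Miao, and Wang~\cite{CCL26} then showed that one value of $\Phi$, with its
gradient, costs $O(n^\omega)$ field operations. From this they obtained
$\ell$ and the arcs of all shortest even cycles in $\softO(n^\omega\ell)$
time, and one such cycle in $\softO(n^\omega\ell+n^2\ell^2)$ time.

These algorithms spend a full evaluation of $\Phi$ on every power of $z$.
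Our first result avoids this for matrices with distinct nonzero
eigenvalues.

\begin{theorem}
\label{thm:algebra}
Let $\F$ be a field of characteristic two with at least $4n$ elements.
Let $W\in\F^{n\times n}$ have at most $m$ nonzero entries, where $m\ge n$,
and $n$ distinct nonzero eigenvalues in the algebraic closure of $\F$.
A Las Vegas algorithm computes all coefficients of $\Phi(I+zW)$ with
$\softO(mn)$ expected field operations.
\end{theorem}

The same method computes $\ell$ in $\softO(mn)$ time in every directed
graph. To get below $n^3$ on dense graphs, we exploit the absence of even
cycles shorter than $\ell$. The bound involves the exponent $\mu$ of
Zwick's algorithm for all-pairs distances~\cite{Zwi02}. Here
$\mu\in[1/2,1]$ is any constant such that an $n\times n^\mu$ matrix and an
$n^\mu\times n$ matrix can be multiplied with $O(n^{1+2\mu})$ operations
in characteristic two. One may take $\mu=0.5275$~\cite{ADV25}.

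\begin{theorem}
\label{thm:support}
Let $D$ be a directed graph with $n$ vertices and at most $m$ arcs, where
$m\ge n$. With probability $1-O(n^{-7})$, the length $\ell$ of a shortest
even cycle of $D$ and the set of all arcs lying on shortest even cycles
can be computed in time
\[
  \softO\bigl(\min\{mn,\ n^{2+\mu},\ n^\omega\ell^{\,3-\omega}\}\bigr)
  \le O(n^{2.528}).
\]
\end{theorem}

\begin{theorem}
\label{thm:witness}
In the same setting, with probability $1-O(n^{-3})$, a shortest even cycle
can be found in time
\[
  \softO\bigl(\min\{n^2\sqrt m,\ n^{(5+\mu)/2}\}\bigr)\le O(n^{2.764}).
\]
The time is also at most $\softO(\sqrt\ell\,)$ times the bound of
Theorem~\ref{thm:support}.
\end{theorem}

If $D$ has no even cycle, both algorithms report this, with the same
probabilities, in $\softO(\min\{mn,n^{2+\mu}\})$ time.

Replacing every vertex by an arc doubles all cycle lengths, so computing
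$\ell$ is at least as hard as computing the girth. The classical bounds
for the girth are $O(mn)$ and $\softO(n^\omega)$~\cite{IR78}.
Theorem~\ref{thm:support} matches the first up to logarithmic factors,
and hence also the second when $m\le n^{\omega-1}$. We do not obtain
$\softO(n^\omega)$ for all graphs, and our bound for finding a cycle is
larger than our bound for its length. Both gaps remain open.

\subsection{Technical Overview}

\paragraph{An entrywise formula.}
Put $A=I+zW$, $B=A^{-1}$, and $\Delta=\det A$. We compute the derivative
$\Psi=(\Phi(A)/\Delta)'$ with respect to $z$, which satisfies
\[
  \Psi=\frac{\Delta'}{\Delta}+\sum_{u,v}A_{u,v}^2B_{v,u}B_{v,u}'.
\]
Only $O(m)$ entries of $B$ occur in the sum. After a change to a Krylov
basis, each of them can be expanded to precision $\Theta(n)$ in
$\softO(n)$ time. Since $\ell$ is even, differentiation destroys the term
$z^\ell$ that we want to detect. We therefore give $W$ a random diagonal.
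This creates a term $z^{\ell+1}$ that lists the same cycles and survives.

\paragraph{Dense graphs.}
Suppose that $u$ and $c$ both have arcs to $v$ and $p$. A cycle cover that
matches $\{u,c\}$ to $\{v,p\}$ can change its parity without changing its
length. It follows that the minor of $B$ with rows $v,p$ and columns $u,c$
is divisible by $z^{\ell-2}$. Thus columns $u$ and $c$ of $B$ are nearly
proportional on the common out-neighbors of $u$ and $c$. We choose
$\softO(n^{1-\mu})$ centers $c$ and group all but $O(n^{1+\mu})$ of the
relevant arcs into stars, one for each pair $(u,c)$. The contribution of
a star is determined by a constant number of power series, and
rectangular matrix products supply these series for all stars at once.

\paragraph{Length and arc support.}
The order of $\Psi$ at $z=0$ is $\ell$, and its leading coefficient
depends on the weight of an arc exactly when the arc lies on a shortest
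even cycle. We find these arcs by differentiating the computation of that
coefficient in reverse.

\paragraph{Cycle extraction.}
A small gadget lets us ask whether a given set of arcs lies on one
shortest even cycle. In a graph with $s$ arcs, we draw $\softO(n^2/s)$
random arcs and greedily require the cycle to use them. This eliminates
half of the arcs, because a shortest even cycle consists of at most three
paths without forward chords. The greedy process can be simulated with
$\softO(n/\sqrt s)$ queries. Dense graphs therefore need few queries, and
on sparse graphs the queries are cheap.

\subsection{Related Work}

\paragraph{Cycle problems.}
Table~\ref{tab:results} compares the bounds. Robertson, Seymour, and
Thomas~\cite{RST99} and McCuaig~\cite{McC04} showed how to decide in
polynomial time whether a directed graph has an even cycle. The encoding
by odd permutations goes back to Vazirani and Yannakakis~\cite{VY89}, and
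was applied to shortest even cycles in~\cite{BHK24}. The closest earlier
work is~\cite{CCL26}. Our entrywise formula is a directional form of the
gradient formula in \cite[Proposition~4.2]{CCL26}; we include a direct
proof. The use of partial derivatives to identify the arcs of shortest
even cycles also comes from that paper.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}lll@{}}
\toprule
Problem & Time & Reference\\
\midrule
Girth & $O(mn)$, $\softO(n^\omega)$ & \cite{IR78}\\
Even-cycle detection & $O(n^3)$ & \cite{RST99}\\
\midrule
Shortest even-cycle length & $\softO(n^{\omega+3})$ & \cite{BHK24}\\
 & $\softO(n^{\omega+1})$ & \cite{CCL26}\\
 & $\softO(mn)$, $O(n^{2.528})$ & \textbf{Theorem~\ref{thm:support}}\\
\midrule
Finding a shortest even cycle & $\softO(n^{\omega+4})$ & \cite{BHK24}\\
 & $\softO(n^4)$ & \cite{CCL26}\\
 & $\softO(n^2\sqrt m)$, $O(n^{2.764})$ & \textbf{Theorem~\ref{thm:witness}}\\
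\bottomrule
\end{tabular}
\caption{Bounds for unweighted directed graphs. All algorithms for
shortest even cycles are randomized.}
\label{tab:results}
\end{table}

\paragraph{Algebraic methods and extraction.}
Fast access to the entries of many powers of a matrix is due to Sankowski
and W\k{e}grzycki~\cite{SW19} and Karczmarz and Sankowski~\cite{KS23},
building on~\cite{KG85,Ebe00}. Lemma~\ref{lem:krylov} restates their
technique in the form we need. Our choice of centers follows the
clustering used for approximate distances and
spanners~\cite{ACIM99,BS07}. The extraction algorithm uses the prefix
search of Karp, Upfal, and Wigderson~\cite{KUW88}, and its analysis uses a
container argument in the style of Kleitman and Winston~\cite{KW82}.

\paragraph{Matrix multiplication.}
A recent preprint of Uzna\'nski~\cite{Uzn26} multiplies $n\times\sqrt n$
by $\sqrt n\times n$ matrices with $n^{2+o(1)}$ operations; see
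\cite[Section~6.1]{Zho26} for an extension to every field, attributed
there to Amanov, van den Berg, and Zuiddam. With this bound in
characteristic two, every $\mu>1/2$ is admissible, and our exponents
become $5/2+\eps$ and $11/4+\eps$ for every $\eps>0$. The numerical bounds
in our theorems do not depend on these preprints.

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and lists the standard tools.
Section~\ref{sec:sparse} proves the entrywise formula and
Theorem~\ref{thm:algebra}. Section~\ref{sec:dense} treats dense graphs.
Section~\ref{sec:support} proves Theorem~\ref{thm:support}, and
Section~\ref{sec:witness} proves Theorem~\ref{thm:witness}.

\section{Preliminaries}
\label{sec:prelim}

Every field below has characteristic two. We assume $n\ge2$, write
$[n]=\{1,\ldots,n\}$, and denote the standard basis vectors by
$\mathbf e_u$. The notation $\softO$ hides factors polylogarithmic in $n$.

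\paragraph{Power series.}
A prime denotes the formal derivative with respect to $z$. The order
$\nu(f)$ of a power series $f$ is the least exponent with a nonzero
coefficient, and $\nu(0)=\infty$. Thus $\nu(f')\ge\nu(f)-1$. Products and
inverses of units modulo $z^N$, and modular inverses of polynomials of
degree at most $N$, take $\softO(N)$ field operations~\cite{vzGG13}. For
an $n\times n$ matrix $W$ over a field we always write
\[
  A=I+zW,\qquad B=A^{-1}=\sum_{i\ge0}z^iW^i,\qquad
  \Delta=\det A,\qquad Q=\Phi(A),\qquad \Psi=(Q/\Delta)'.
\]

\paragraph{Linear algebra.}
Let $\MM(n,k)$ be the number of operations needed to multiply an
$n\times k$ matrix by a $k\times n$ matrix with a bilinear algorithm over
$\F_2$. Such an algorithm works over all our fields. We fix constants
$\omega\in(2,3]$ and $\mu\in[1/2,1]$ with
\[
  \MM(n,n)=O(n^\omega),\qquad \MM(n,\lceil n^\mu\rceil)=O(n^{1+2\mu}).
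\]
Cutting matrices into blocks shows that $\MM(n,k)=O(n^2k^{\omega-2})$ for
$k\le n$, and that we may assume $\omega\le2+\mu$.

For $u\ne c$ and $v\ne p$, Jacobi's identity says that deleting rows $u,c$
and columns $v,p$ from $A$ leaves a matrix with determinant
\begin{equation}
  \Delta\,(B_{v,u}B_{p,c}+B_{p,u}B_{v,c}).
  \label{eq:jacobi}
\end{equation}
A Hankel matrix is one whose $(i,j)$ entry depends only on $i+j$. With
$\softO(n)$ field operations one can test whether a Hankel matrix of order
$n$ is nonsingular and, if so, solve a linear system with this
matrix~\cite{BGY80}.

\paragraph{Graphs and weights.}
The graph $D=([n],E)$ has no loops or parallel arcs; opposite arcs are
allowed. Paths and cycles are directed and simple. We write $N^+(u)$ for
the set of out-neighbors of $u$ and $\dist(v,u)$ for the distance from $v$
to $u$. We put $\ell=\infty$ if there is no even cycle. A \emph{weight
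matrix} of $D$ has an entry $W_{u,v}=w_{uv}$ for each arc $(u,v)$, an
entry $W_{v,v}=\lambda_v$ for each vertex $v$, and zeros elsewhere. It is
\emph{generic} if the $w_{uv}$ and $\lambda_v$ are independent
indeterminates. Every weight matrix satisfies
$\nu(B_{v,u})\ge\dist(v,u)$.

A \emph{cover} is a permutation $\pi$ of $[n]$ such that $(u,\pi(u))\in E$
whenever $\pi(u)\ne u$. Only covers contribute to $Q$ and $\Delta$. An odd
permutation has a cycle of even length, so an odd cover moves at least
$\ell$ vertices.

\paragraph{Finite fields and identity testing.}
The graph algorithms use the field $\F$ with
$q=2^{10\lceil\log_2n\rceil}\ge n^{10}$ elements. Constructing this field
and performing one operation in it take polylogarithmic
time~\cite{Sho90,vzGG13}. By the Schwartz--Zippel
lemma~\cite{Sch80,Zip79}, a nonzero polynomial of degree $r$ vanishes with
probability at most $r/N$ when its variables are drawn independently and
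uniformly from a set of $N$ field elements.

\section{Fast Evaluation on Sparse Matrices}
\label{sec:sparse}

We first express $\Psi$ through individual entries of $B$, and then show
how to compute only the entries that occur.

\subsection{An Entrywise Formula}

\begin{lemma}
\label{lem:formula}
For every $n\times n$ matrix $W$,
\begin{equation}
  \Psi=\frac{\Delta'}{\Delta}+\sum_{u,v}A_{u,v}^2B_{v,u}B_{v,u}',
  \qquad\text{and}\qquad
  \frac{\Delta'}{\Delta}=\frac{\tr(I+B)}{z}.
  \label{eq:formula}
\end{equation}
\end{lemma}

\begin{proof}
The second identity follows from $\Delta'/\Delta=\tr(WB)$ and $zWB=I+B$.
For the first, put $M_\pi=\prod_uA_{u,\pi(u)}$, so that
$\Delta=\sum_\pi M_\pi$. For two permutations $\pi,\tau$, let
$k=k(\pi,\tau)$ be the number of points where they differ, and let
$c=c(\pi,\tau)$ be the number of nontrivial cycles of $\pi^{-1}\tau$.
Define
\[
  C_{u,v}=\Delta B_{v,u}=\sum_{\pi(u)=v}\ \prod_{i\ne u}A_{i,\pi(i)},
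  \qquad
  Y_{u,v}=A_{u,v}C_{u,v}=\sum_{\pi(u)=v}M_\pi .
\]
The product rule gives
\[
  \Delta^2A_{u,v}^2B_{v,u}B_{v,u}'
  =Y_{u,v}Y_{u,v}'+A_{u,v}A_{u,v}'C_{u,v}^2
   +\Delta\Delta'(A_{u,v}B_{v,u})^2 .
\]
Sum over $u,v$. Since squaring is additive and $\tr(AB)=n$, the three
terms on the right sum to
\[
  \sum_{\pi,\tau}(n-k)M_\pi M_\tau',\qquad
  \sum_\pi M_\pi M_\pi',\qquad\text{and}\qquad n\Delta\Delta',
\]
respectively. Also $\Delta\Delta'=\sum_{\pi,\tau}M_\pi M_\tau'$. Hence
$\Delta^2$ times the right-hand side of the first identity equals
\[
  \sum_{\pi\ne\tau}(k+1)M_\pi M_\tau'
  =\Bigl(\sum_{\{\pi,\tau\}}(k+1)M_\pi M_\tau\Bigr)',
\]
where the last sum is over unordered pairs of distinct permutations.

The sign of $\pi^{-1}\tau$ is $(-1)^{k-c}$, and $\Delta+Q$ is the sum of
the even permutation monomials. Using $(Q^2)'=0$, we obtain
\[
  \Delta^2\Psi=\bigl(Q(\Delta+Q)\bigr)'
  =\Bigl(\sum_{\{\pi,\tau\}}(k+c)M_\pi M_\tau\Bigr)'.
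\]
It remains to show that $\sum_{\{\pi,\tau\}}(c+1)M_\pi M_\tau=0$. Pairs
with $c=1$ have coefficient zero. For a pair with $c\ge2$, exchange the
values of $\pi$ and $\tau$ on any set of nontrivial cycles of
$\pi^{-1}\tau$. This preserves $c$ and $M_\pi M_\tau$, and it partitions
these unordered pairs into classes of the even size $2^{c-1}$. Each class
contributes zero.
\end{proof}

\subsection{Selected Entries of the Inverse}

Fix column vectors $\xi,\eta$ of length $n$, and let $H$ be the Hankel
matrix with entries $H_{i,j}=\eta^\top W^{i+j}\xi$ for $0\le i,j<n$. The
\emph{signature} of a row vector $x$ is the sequence
\[
  \sigma_x(i)=xW^i\xi\qquad(0\le i<4n).
\]
We write $\sigma_v$ for the signature of $\mathbf e_v^\top$, so that
$\sigma_x=\sum_vx_v\sigma_v$. The next lemma is essentially contained
in~\cite{KS23}. We give the proof because we will need to differentiate
the computation.

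\begin{lemma}
\label{lem:krylov}
Suppose that $W$ has $O(m)$ nonzero entries, where $m\ge n$, and that $H$
is nonsingular. After a preprocessing that takes
$\softO(\min\{mn,n^\omega\})$ field operations and yields all $\sigma_v$,
the following hold.
\begin{enumerate}[label=(\alph*)]
\item Given $\sigma_x$ and $u\in[n]$, the series $xB\mathbf e_u$ can be
computed modulo $z^{3n}$ with $\softO(n)$ operations.
\item If $1\le h\le n+2$ and the field has at least $3h$ elements, then $B$
can be computed modulo $z^h$ with
$\softO(h\MM(n,\lceil n/h\rceil))$ operations.
\end{enumerate}
\end{lemma}

\begin{proof}
Compute $W^i\xi$ for $i<4n$ and $\eta^\top W^i$ for $i<n$. Successive
multiplication takes $O(mn)$ operations. Alternatively, square $W$
repeatedly and use each square to double the number of known vectors;
this takes $O(n^\omega\log n)$ operations. We now have all $\sigma_v$.

Let $K$ have columns $W^j\xi$ and let $J$ have rows $\eta^\top W^j$, for
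$0\le j<n$. Then $H=JK$, so $K^{-1}=H^{-1}J$. Solving $n$ Hankel systems
gives the columns $\kappa_u$ of $K^{-1}$ in $\softO(n^2)$ operations.
Since $\mathbf e_u=\sum_j\kappa_u(j)W^j\xi$,
\begin{equation}
  [z^i]\,xB\mathbf e_u=xW^i\mathbf e_u
  =\sum_{j=0}^{n-1}\sigma_x(i+j)\,\kappa_u(j)\qquad(0\le i<3n).
  \label{eq:convolution}
\end{equation}
One polynomial multiplication yields all these sums, which proves (a).

For (b), put $\kappa_u(j)=0$ for $j\ge n$. For $0\le a<\lceil n/h\rceil$
define
\[
  X_{v,a}(t)=\sum_{j=0}^{2h-2}\sigma_v(ah+j)\,t^j,\qquad
  Y_{a,u}(t)=\sum_{j=0}^{h-1}\kappa_u(ah+j)\,t^{h-1-j}.
\]
By \eqref{eq:convolution}, $[t^{h-1+i}](XY)_{v,u}=[z^i]B_{v,u}$ for
$0\le i<h$. The product $XY$ has degree less than $3h$, so we compute it
by fast evaluation and interpolation at $3h$ fixed points.
\end{proof}

\begin{proposition}
\label{prop:sparse}
Under the hypotheses of Lemma~\ref{lem:krylov}, $\Psi$ can be computed
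modulo $z^{2n}$ with $\softO(mn)$ field operations. If $1\le L\le n$ and
the field has at least $3L+6$ elements, then $\Psi$ can be computed modulo
$z^{L+1}$ with $\softO(n^\omega L^{3-\omega})$ field operations.
\end{proposition}

\begin{proof}
Formula \eqref{eq:formula} involves $B_{v,u}$ only when $u=v$ or
$W_{u,v}\ne0$. For the first bound, obtain these $O(m)$ entries from
Lemma~\ref{lem:krylov}(a). For the second, apply
Lemma~\ref{lem:krylov}(b) with $h=L+2$, at cost
$\softO(Ln^2(n/L)^{\omega-2})$, and evaluate \eqref{eq:formula} with
$\softO(n^2L)$ further operations.
\end{proof}

If $W$ has distinct eigenvalues $\theta_1,\ldots,\theta_n$, then
diagonalizing $W$ gives
\begin{equation}
  H=V^\top\diag(\tilde\xi_1\tilde\eta_1,\ldots,\tilde\xi_n\tilde\eta_n)\,V,
  \qquad V_{a,j}=\theta_a^{\,j},
  \label{eq:vandermonde}
\end{equation}
where $\tilde\xi$ and $\tilde\eta$ are the coordinates of $\xi$ and $\eta$
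in an eigenbasis and its dual basis. In this case $\det H$ is a nonzero
polynomial of degree $2n$ in $\xi,\eta$.

\begin{proof}[Proof of Theorem~\ref{thm:algebra}]
Draw the entries of $\xi,\eta$ from a set of $4n$ field elements until $H$
is nonsingular. Each attempt takes $\softO(mn)$ operations and succeeds
with probability at least $1/2$. The vector $K^{-1}W^n\xi$ lists the lower
coefficients of the characteristic polynomial of $W$, whose reversal is
$\Delta$. By Proposition~\ref{prop:sparse} we can now compute
\[
  \Delta^2\Psi=Q'\Delta+Q\Delta',
\]
since this is a polynomial of degree less than $2n$. The hypothesis on the
eigenvalues says that $\deg\Delta=n$ and $\gcd(\Delta,\Delta')=1$.
Dividing by $\Delta'$ modulo $\Delta$ therefore gives $R=Q\bmod\Delta$.
Finally, $\deg Q\le n$, $Q(0)=0$, and $\Delta(0)=1$, so $Q=R+R(0)\Delta$.
\end{proof}

\section{Low-Order Coefficients on Dense Graphs}
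\label{sec:dense}

In this section $W$ is a weight matrix of $D$ over $\F$ or an extension of
$\F$. Call $(W,\xi,\eta)$ \emph{regular} if $H$ is nonsingular and
$\nu(B_{v,u})=\dist(v,u)$ for all $u,v$.

\begin{lemma}
\label{lem:regular}
Choose all $w_{uv}$, all $\lambda_v$, and the entries of $\xi,\eta$
independently and uniformly from $\F$. With probability $1-O(n^{-7})$ the
triple is regular, and all distances in $D$ can be computed in
$\softO(n^{2+\mu})$ time. A regular triple remains regular when $W$ is
replaced by the generic weight matrix.
\end{lemma}

\begin{proof}
As a polynomial in all the random values, $\det H$ has degree $O(n^2)$. It
is nonzero by \eqref{eq:vandermonde}, applied to a diagonal $W$ with
distinct entries. If $i=\dist(v,u)$ is finite, then $(W^i)_{v,u}$ is the
sum of the distinct monomials of the shortest paths from $v$ to $u$, a
nonzero polynomial of degree less than $n$. If the distance is infinite,
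then $B_{v,u}=0$. A union bound shows that the triple is regular with
probability $1-O(n^3/q)$. The last assertion holds because a polynomial
with a nonzero value is nonzero.

We compute distances by the usual division into short and long
paths~\cite{Zwi02}. Put $h=\lceil n^{1-\mu}\rceil$.
Lemma~\ref{lem:krylov}(b) gives $B$ modulo $z^h$, and thus all distances
less than $h$, in $\softO(n^{2+\mu})$ time. With probability
$1-O(n^{-7})$, a random set of $O(n^\mu\log n)$ vertices meets a shortest
path for every pair at finite distance at least $h$. Breadth-first
searches to and from these vertices determine the remaining distances in
$\softO(n^{2+\mu})$ time.
\end{proof}

The rest of the section proves the following statement.

\begin{proposition}
\label{prop:dense}
Suppose that we are given a regular triple over $\F$, all distances in
$D$, and an even integer $L$ with $2\le L\le n$. There is an algorithm
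that runs in $\softO(n^{2+\mu})$ time and either reports that $\ell<L$ or
returns $\Psi$ modulo $z^{L+1}$. It errs with probability at most $1/q$,
and it never errs when $\ell\ge L$.
\end{proposition}

\subsection{Vanishing Minors}

\begin{lemma}
\label{lem:minor}
Let $u\ne c$ and $v\ne p$, and suppose that $(u,v)$, $(u,p)$, $(c,v)$, and
$(c,p)$ are arcs. Then every weight matrix satisfies
\[
  \nu(B_{v,u}B_{p,c}+B_{p,u}B_{v,c})\ge\ell-2 .
\]
\end{lemma}

\begin{proof}
Since $\Delta(0)=1$, by \eqref{eq:jacobi} it suffices to consider the
determinant of $A$ without rows $u,c$ and columns $v,p$. Its terms
correspond to bijections from $[n]\setminus\{u,c\}$ to
$[n]\setminus\{v,p\}$. Take a nonzero term whose bijection moves $j$
vertices. This term has order at least $j$. The two ways of matching
$\{u,c\}$ to $\{v,p\}$ extend the bijection to two covers, each of which
moves $j+2$ vertices. They differ by a transposition, so one of them is
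odd. Hence $j+2\ge\ell$.
\end{proof}

\subsection{Grouping the Arcs into Stars}

Write $L=2k+2$. Lemma~\ref{lem:formula} gives
\begin{equation}
  \Psi=\frac{\tr(I+B)}{z}+\sum_vA_{v,v}^2B_{v,v}B_{v,v}'
       +z^2\sum_{(u,v)\in E}T_{uv},
  \qquad T_{uv}=w_{uv}^2B_{v,u}B_{v,u}'.
  \label{eq:split}
\end{equation}
The first two terms need only $n$ entries of $B$. Our task is to compute
$\sum T_{uv}$ modulo $z^{2k+1}$. Define the \emph{return distance} of an
arc $(u,v)$ to be $\dist(v,u)$.

An arc with return distance greater than $k$ has $\nu(T_{uv})\ge2k+1$ and
can be ignored. If the return distance equals $k$, write $B_{v,u}=z^kf$.
Then
\[
  B_{v,u}B_{v,u}'=kz^{2k-1}f^2+z^{2k}ff',
\]
which modulo $z^{2k+1}$ depends only on the first two coefficients of $f$.
These are entries of $W^k$ and $W^{k+1}$. Repeated squaring therefore
handles all such arcs in $\softO(n^\omega)$ time. The remaining arcs, with
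return distance at most $k-1$, are called \emph{short}.

Put $d=\lceil n^\mu\rceil$. For each vertex $v$, sort the short arcs
entering $v$ by increasing return distance. The first $d$ of them, or all
of them if there are fewer, are \emph{light}. The others are \emph{heavy}.
There are at most $nd$ light arcs, so Lemma~\ref{lem:krylov}(a) gives
their terms in $\softO(n^{2+\mu})$ time.

Every head of a heavy arc is also the head of $d$ light arcs. The greedy
hitting-set algorithm finds, in $\softO(n^2)$ time, a set $Z$ of
$O((n/d)\log n)$ \emph{centers} such that each of these heads receives a
light arc from $Z$. Assign each head to one such center, and let $V_c$ be
the set of heads assigned to $c$. The sets $V_c$ are disjoint. For
$u\in[n]$ and $c\in Z$, define the \emph{star}
\[
  S(u,c)=\{v\in V_c:(u,v)\text{ is a heavy arc}\}.
\]
Each heavy arc belongs to exactly one star. If $v\in S(u,c)$, then $(c,v)$
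is light and $(u,v)$ is heavy, so
\begin{equation}
  u\ne c,\qquad \dist(v,c)\le\dist(v,u)\le k-1.
  \label{eq:order}
\end{equation}

Fix a nonempty star $S=S(u,c)$. Choose $p\in S$ minimizing $\dist(p,c)$,
and let $h$ be this distance. For $v\in S$ put
\[
  b_v=B_{v,u},\qquad y_v=B_{v,c},\qquad
  \gamma=b_p/y_p,\qquad \eps_v=b_v+\gamma y_v .
\]
By \eqref{eq:order}, all $b_v$ and $y_v$ have order at least $h$.
Regularity gives $\nu(y_p)=h$, so $\gamma$ is a power series. Call the
star \emph{flat} if $\nu(\eps_v)\ge2k-h$ for all $v\in S$. For families
$f,g$ of series indexed by $S$, write
\[
  \ip fg=\sum_{v\in S}w_{uv}^2f_vg_v .
\]
The star contributes $\ip b{b'}$ to $\sum T_{uv}$.

\begin{lemma}
\label{lem:star}
If $\ell\ge L$, then every nonempty star is flat. Every flat star
satisfies
\begin{equation}
  \ip b{b'}\equiv
  \gamma\gamma'\ip yy+\gamma^2\ip y{y'}
  +\bigl(\gamma\ip{\hat y}{\eps}\bigr)'
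  \pmod{z^{2k+1}},
  \label{eq:star}
\end{equation}
where $\hat y_v$ consists of the terms of $y_v$ of degrees $h$ and $h+1$.
\end{lemma}

\begin{proof}
We have $\eps_p=0$. For $v\in S\setminus\{p\}$, the four arcs required by
Lemma~\ref{lem:minor} are present, and
$\eps_vy_p=B_{v,u}B_{p,c}+B_{p,u}B_{v,c}$. If $\ell\ge L$, then
$\nu(\eps_v)\ge\ell-2-h\ge2k-h$.

Now let the star be flat. Substituting $b=\gamma y+\eps$ gives the exact
identity
\[
  \ip b{b'}=\gamma\gamma'\ip yy+\gamma^2\ip y{y'}
   +\bigl(\gamma\ip y\eps\bigr)'+\ip\eps{\eps'} .
\]
Since $h\le k-1$, each $\eps_v$ has order at least $k+1$, and so
$\ip\eps{\eps'}$ has order at least $2k+1$. Each $y_v+\hat y_v$ has order
at least $h+2$. Replacing $y$ by $\hat y$ therefore changes
$\gamma\ip y\eps$ by a series of order at least $2k+2$, and changes its
derivative by a series of order at least $2k+1$.
\end{proof}

\subsection{Evaluating All Stars Simultaneously}

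\begin{proof}[Proof of Proposition~\ref{prop:dense}]
The preprocessing of Lemma~\ref{lem:krylov} takes $\softO(n^\omega)$ time,
and we have accounted for all terms of \eqref{eq:split} except those of
the heavy arcs. There are at most $n|Z|=\softO(n^{2-\mu})$ stars. As
$\mu\ge1/2$, we can afford $\softO(n)$ time for each of them.

Use Lemma~\ref{lem:krylov}(a) to compute $y_v=B_{v,c}$ for all $c\in Z$
and $v\in V_c$, and then $y_v^2$ and $y_vy_v'$. These $O(n)$ series do not
depend on $u$. For each star compute $b_p$, and obtain $\gamma$ by
dividing $b_p/z^h$ by the unit $y_p/z^h$. We start with precision $3n$,
lose $h<n/2$ coefficients in this division, and lose one in a derivative.
The remaining precision exceeds $2k+1$.

The other quantities come from the following batch operation. We are given
a table of $O(n)$ field elements for each $v\in\bigcup_cV_c$, and for each
star a vector $x$ of field elements supported on that star. We want, for
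each star, the linear combination of the tables with coefficients $x$. For
a fixed center $c$, this is the product of an $n\times|V_c|$ matrix, with
one row for each $u$, and a $|V_c|\times O(n)$ matrix. The total cost is
\[
  O\Bigl(\sum_{c\in Z}\bigl\lceil |V_c|/d\bigr\rceil\MM(n,d)\Bigr)
  =O\bigl((|Z|+n/d)\,n^{1+2\mu}\bigr)=\softO(n^{2+\mu}).
\]

With $x_v=w_{uv}^2$ and the coefficient tables of $y_v^2$ and $y_vy_v'$,
the batch operation gives $\ip yy$ and $\ip y{y'}$ for all stars. With the
tables $\sigma_v$, it gives the signature $\sigma_x$ of one arbitrary
vector $x$ for each star. Two applications of Lemma~\ref{lem:krylov}(a)
then give
\begin{equation}
  \sum_{v\in S}x_v\eps_v=xB\mathbf e_u+\gamma\,xB\mathbf e_c .
  \label{eq:linear}
\end{equation}

We use \eqref{eq:linear} three times. First, choose each $x$ uniformly
from $\F^S$, and report $\ell<L$ if for some star the result has order
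less than $2k-h$. Such a star is not flat, so the report is correct by
Lemma~\ref{lem:star}. A fixed star that is not flat passes this test with
probability at most $1/q$.

If nothing is reported, take $x_v=w_{uv}^2[z^h]y_v$ and then
$x_v=w_{uv}^2[z^{h+1}]y_v$. Multiplying the two results by $z^h$ and
$z^{h+1}$ and adding them gives $\ip{\hat y}\eps$. We evaluate
\eqref{eq:star} for every star and substitute the sum in
\eqref{eq:split}. The result is correct whenever all stars are flat, and
in particular whenever $\ell\ge L$.
\end{proof}

\section{The Length and the Arcs of Shortest Even Cycles}
\label{sec:support}

When $\ell$ is finite, let $\mathcal C$ be the set of shortest even cycles
of $D$. Write $w(C)$ for the product of the arc weights on $C$, and define
\[
  P=\sum_{C\in\mathcal C}w(C)\sum_{v\in V(C)}\lambda_v .
\]

\begin{lemma}
\label{lem:leading}
Let $W$ be the generic weight matrix. If $\ell=\infty$, then $\Psi=0$.
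Otherwise $\Psi\equiv Pz^\ell\pmod{z^{\ell+1}}$ and $P\ne0$. Moreover,
$\partial P/\partial w_{uv}\ne0$ if and only if $(u,v)$ lies on a shortest
even cycle.
\end{lemma}

\begin{proof}
If $\ell=\infty$, there is no odd cover and $Q=0$. Otherwise, consider an
odd cover that moves at most $\ell+1$ vertices. It has an even cycle,
which must have length $\ell$, and there is no room for another nontrivial
cycle. Hence
\[
  Q\equiv z^\ell\sum_{C\in\mathcal C}w(C)
     \prod_{v\notin V(C)}(1+z\lambda_v)\pmod{z^{\ell+2}} .
\]
Since $\Delta\equiv1+z\sum_v\lambda_v\pmod{z^2}$, this gives
\[
  Q/\Delta\equiv z^\ell\sum_{C\in\mathcal C}w(C)+z^{\ell+1}P
  \pmod{z^{\ell+2}} .
\]
Differentiate and use that $\ell$ is even. The other claims hold because
the monomials $w(C)\lambda_v$ in $P$ are distinct and squarefree.
\end{proof}

To find the arcs we need all partial derivatives of $P$ at one point. Baur
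and Strassen~\cite{BS83} showed that the gradient of a rational function
computed by a straight-line program can be evaluated, at any input where
no divisor vanishes, with a constant factor more operations. We need to
allow one further kind of step.

\begin{lemma}
\label{lem:reverse}
Suppose that a straight-line program computes a rational function $f$ with
$N_1$ field operations and $N_2$ solutions of Hankel systems of order $n$.
At any input where all divisors are nonzero and all the systems are
nonsingular, the gradient of $f$ can be computed with $\softO(N_1+nN_2)$
field operations.
\end{lemma}

\begin{proof}
As in~\cite{BS83}, run the program and then visit its steps in reverse
order, accumulating by the chain rule the derivative of the output with
respect to each intermediate value. A field operation needs constant work.
For a step $x=H^{-1}y$ we have $dx=H^{-1}(dy+(dH)x)$. Let $g$ be the
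accumulated gradient with respect to $x$, and put $a=H^{-1}g$. As $H$ is
symmetric, the step contributes $a$ to the gradient with respect to $y$.
It contributes $\sum_{i+j=r}a_ix_j$ to the derivative with respect to the
value on the $r$th antidiagonal of $H$. This takes one Hankel solution and
one polynomial multiplication.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
Choose $(W,\xi,\eta)$ at random as in Lemma~\ref{lem:regular}. The
polynomial $P$ has degree at most $n+1$, and there are fewer than $n^2$
arcs. Thus, with probability $1-O(n^{-7})$, the triple is regular and, if
$\ell$ is finite, neither $P$ nor any of its nonzero derivatives
$\partial P/\partial w_{uv}$ vanishes at the chosen weights. Assume this
from now on. Then $\nu(\Psi)=\ell$ by Lemma~\ref{lem:leading}. We have
three ways to find this order.
\begin{enumerate}
\item Compute $\Psi$ modulo $z^{2n}$ by Proposition~\ref{prop:sparse}, in
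$\softO(mn)$ time.
\item Compute $\Psi$ modulo $z^{L+1}$ by the same proposition for
$L=2,4,8,\ldots$, capped at $n$, until the result is nonzero. For finite
$\ell$ this takes $\softO(n^\omega\ell^{3-\omega})$ time.
\item Compute all distances by Lemma~\ref{lem:regular}, and use binary
search over the even integers $L\le n$. Unless the algorithm of
Proposition~\ref{prop:dense} errs, $\ell\le L$ holds exactly when it
reports $\ell<L$ or returns a nonzero series. This takes
$\softO(n^{2+\mu})$ time and adds $O(n^{-7})$ to the error probability.
\end{enumerate}
Interleave the three methods and stop when one finishes. If it finds that
$\Psi\equiv0\pmod{z^{L+1}}$ for the largest even $L\le n$, report that
there is no even cycle.

Otherwise we know $\ell$. Consider the method that finished, restricted to
computing $[z^\ell]\Psi$, with $L=\ell$ in the second and third cases.
Regard $\xi,\eta$ as constants and the weights as inputs. In the third
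method omit the flatness test, which is unnecessary for $L=\ell$. The
entries requested by the first method depend only on $D$. So do the
classes of arcs, the stars, and the choices of $p$ and $h$ in the third.
Each method is therefore a straight-line program of the kind in
Lemma~\ref{lem:reverse}. Its Hankel systems have matrix $H$, and its only
nonconstant divisors are the coefficients $[z^h]y_p$. By regularity, it is
well defined at the chosen weights.

By Lemma~\ref{lem:regular}, the triple stays regular for the generic
weight matrix. Lemmas~\ref{lem:formula}, \ref{lem:krylov},
and~\ref{lem:star} thus apply over the field of rational functions in the
weights, and show that the program computes the rational function
$[z^\ell]\Psi=P$. Lemma~\ref{lem:reverse} now evaluates all
$\partial P/\partial w_{uv}$ within the same time bound. We return the
arcs with a nonzero value. By Lemma~\ref{lem:leading}, these are exactly
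the arcs on shortest even cycles.
\end{proof}

\section{Finding a Shortest Even Directed Cycle}
\label{sec:witness}

We now use Theorem~\ref{thm:support} as a black box, and assume that it
has returned a finite length $\ell$. We repeatedly delete arcs while
keeping at least one cycle of length $\ell$. In this section $D=([n],E)$
denotes the current graph, and $s=|E|$.

Call $F\subseteq E$ \emph{feasible} if some shortest even cycle of $D$
contains $F$. For feasible $F$, let $U(F)$ be the union of the arc sets of
all such cycles. Thus $F\cup\{e\}$ is feasible exactly when $e\in U(F)$,
and $U(F)$ can only shrink as $F$ grows.

\subsection{The Extraction Algorithm}

The algorithm works in phases. At the start of a phase put
\[
  \rho=\min\{\ell,\ n^2/s\},\qquad t=\lceil c_0\,\rho\log n\rceil,
\]
where $c_0$ is a sufficiently large constant. Note that $\rho\ge1$. The
phase has three steps.
\begin{enumerate}
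\item Draw $e_1,\ldots,e_t$ independently and uniformly from $E$.
\item Start with $F_0=\emptyset$, and write $U_i=U(F_i)$. For
$i=1,\ldots,t$, \emph{accept} index $i$ if $e_i\in U_{i-1}$. Put
$F_i=F_{i-1}\cup\{e_i\}$ if $i$ is accepted, and $F_i=F_{i-1}$ otherwise.
\item If $s<16\ell$, return $F_t$. Otherwise replace $E$ by $U_t$ and
begin a new phase.
\end{enumerate}
Every $F_i$ is feasible, so $U_t$ contains a cycle of length $\ell$. The
shortest even cycles of the current graph are therefore always shortest
even cycles of the input.

\subsection{Correctness}

A \emph{forward chord} of a path $v_0,\ldots,v_r$ is an arc $(v_i,v_j)$ of
$D$ with $j\ge i+2$.

\begin{lemma}
\label{lem:chords}
The arcs of a shortest even cycle $C$ can be partitioned into at most
three paths without forward chords.
\end{lemma}

\begin{proof}
A \emph{chord} of $C$ is an arc $(x,y)\notin E(C)$ with $x,y\in V(C)$. Its
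\emph{span} is the path from $x$ to $y$ along $C$, which has at least two
arcs. Replacing the span by the chord gives a shorter cycle, and this
cycle must be odd. Each such replacement therefore changes the parity of
the length. If two chords had arc-disjoint spans, then making both
replacements would give an even cycle shorter than $C$. Hence any two
spans share an arc.

A forward chord of a subpath of $C$ is a chord whose span lies in that
subpath. If $C$ has no chord, split it into any two paths. Otherwise let
$x_0,\ldots,x_r$ be a shortest span. Take the path $x_0,\ldots,x_{r-1}$,
the arc $(x_{r-1},x_r)$, and the path along $C$ from $x_r$ to $x_0$. The
first two are too short to contain a span, and the third shares no arc
with the chosen span.
\end{proof}

\begin{lemma}
\label{lem:containers}
If $s\ge16\ell$, there is a family of $n^{O(\rho)}$ subsets of $E$, each
of size at most $s/8$, such that every shortest even cycle has all its
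arcs in one member of the family.
\end{lemma}

\begin{proof}
Put $\theta=s/(48n)$, and let $v_0,\ldots,v_r$ be a path without forward
chords. Start with $X=\emptyset$ and visit $i=0,\ldots,r-1$ in order.
Whenever $|N^+(v_i)\setminus X|\ge\theta$, record the arc $(v_i,v_{i+1})$
and add $N^+(v_i)$ to $X$. At most $n/\theta$ arcs are recorded.

The ordered list of recorded arcs determines the successive values
$\emptyset=X_0\subset X_1\subset\cdots$ of $X$. For each vertex $u$, let
$a(u)$ be the least index $a$ with $|N^+(u)\setminus X_a|<\theta$, if
there is one. Define the \emph{container} of the list to consist of the
recorded arcs and, for each $u$ with $a(u)$ defined, the arcs from $u$ to
$N^+(u)\setminus X_{a(u)}$. It has at most $n\theta$ arcs besides the
recorded ones.

The container includes the whole path. Indeed, suppose that
$(v_i,v_{i+1})$ was not recorded, and that $X=X_a$ when $i$ was visited.
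Then $a(v_i)\le a$. The set $X_a$ consists of out-neighbors of
$v_0,\ldots,v_{i-1}$, and it avoids $v_{i+1}$ because there is no forward
chord. So $v_{i+1}\notin X_{a(v_i)}$, as required.

For a shortest even cycle, take the union of the containers of the paths
from Lemma~\ref{lem:chords}. It has at most $\ell+3n\theta\le s/8$ arcs.
It is determined by at most three lists, each with at most
$\min\{\ell,48n^2/s\}\le48\rho$ arcs. Hence only $n^{O(\rho)}$ such unions
occur.
\end{proof}

\begin{lemma}
\label{lem:phase}
With probability $1-O(n^{-4})$, a phase with $s\ge16\ell$ ends with
$|U_t|\le s/2$, and a phase with $s<16\ell$ returns the arc set of a
shortest even cycle.
\end{lemma}

\begin{proof}
Suppose that $s\ge16\ell$. By Hoeffding's inequality, a fixed member of
the family in Lemma~\ref{lem:containers} contains $e_i$ for more than
$t/4$ indices $i$ with probability at most $\exp(-t/32)$. For large $c_0$,
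a union bound excludes this for all members with probability
$1-O(n^{-4})$. The accepted arcs lie on one shortest even cycle, so in
this event at most $t/4$ indices are accepted.

Let $I_i=1$ if $i$ is accepted or $|U_{i-1}|\le s/2$, and let $I_i=0$
otherwise. Given $e_1,\ldots,e_{i-1}$, we have $I_i=1$ with probability at
least $1/2$. Hence $\sum_iI_i>t/4$ with probability at least
$1-\exp(-t/8)$. When both events hold, some index with $I_i=1$ is not
accepted, and then $|U_t|\le|U_{i-1}|\le s/2$.

Now suppose that $s<16\ell$. Then $\rho\ge\ell/16>s/256$, so every arc is
drawn with probability $1-O(n^{-4})$. Let $C$ be a shortest even cycle
containing $F_t$. Its arcs lie in every $U_i$, so each of them is accepted
when it is drawn. Thus $F_t=E(C)$.
\end{proof}

\subsection{Efficient Simulation of a Phase}

\begin{lemma}
\label{lem:query}
Given $F\subseteq E$, one can decide whether $F$ is feasible, and if so
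compute $U(F)$, by one application of Theorem~\ref{thm:support}. The graph
in this application has $3n$ vertices, $s+2n$ arcs, and an even cycle of
length at most $3\ell$.
\end{lemma}

\begin{proof}
Replace each vertex $v$ by a path $v^-\to v^0\to v^+$. Replace an arc
$(u,v)$ by $(u^0,v^0)$ if it belongs to $F$, and by $(u^+,v^-)$ otherwise.
Every cycle through $v^-$ or $v^+$ passes through $v^0$. The cycles of the
new graph therefore correspond bijectively to those of $D$, and the cycle
corresponding to $C$ has length
\[
  3|E(C)|-2|E(C)\cap F| .
\]
This has the same parity as $|E(C)|$. For an even cycle it is at least
$3\ell-2|F|$, with equality exactly when $|E(C)|=\ell$ and
$F\subseteq E(C)$. So $F$ is feasible if and only if the shortest even
cycles of the new graph have length $3\ell-2|F|$. In that case their arcs
give $U(F)$.
\end{proof}

We call one use of Lemma~\ref{lem:query} a \emph{query}.

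\begin{lemma}
\label{lem:rounds}
With probability $1-O(n^{-4})$ over $e_1,\ldots,e_t$, the sets $F_t$ and
$U_t$ can be computed with $\softO(\sqrt t\,)$ queries.
\end{lemma}

\begin{proof}
One query gives $U_0$. We then proceed in rounds. Suppose that $F_a$ and
$U_a$ are known at the start of a round. Let $i_1<i_2<\cdots$ be the
indices $i>a$ with $e_i\in U_a$. All other indices after $a$ will be
rejected. Use binary search to find the largest $j$ for which
$F_a\cup\{e_{i_1},\ldots,e_{i_j}\}$ is feasible. The indices
$i_1,\ldots,i_j$ are accepted. If they exhaust the list, we have found
$F_t$. Otherwise $i=i_{j+1}$ is rejected, we have found $F_i$, and the
next round starts with $a=i$. In both cases one more query gives the new
union. A round thus uses $O(\log t)$ queries.

Every round but the last ends at the first index $i>a$ with
$e_i\in U_a\setminus U_{i-1}$. Call such a round \emph{large} if
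$|U_a\setminus U_{i-1}|\ge s/\sqrt t$, and \emph{small} otherwise. These
differences are disjoint for different rounds, so at most $\sqrt t$ rounds
are large. The arcs $e_1,\ldots,e_{i-1}$ determine the current value of
$a$ and the set $U_a\setminus U_{i-1}$. Given these arcs, a small round
ends at $i$ with probability at most $1/\sqrt t$. The number of small
rounds is therefore stochastically dominated by a binomial variable with
mean $\sqrt t$. By Chernoff's bound it is $O(\sqrt t+\log n)$ with
probability $1-O(n^{-4})$.
\end{proof}

\subsection{Running Time and Success Probability}

\begin{proof}[Proof of Theorem~\ref{thm:witness}]
Suppose first that $\ell$ and the answers to all queries are correct. By
Lemmas~\ref{lem:phase} and~\ref{lem:rounds}, with probability
$1-O(n^{-4}\log n)$ the algorithm returns a shortest even cycle after
$O(\log n)$ phases, and each phase makes $\softO(\sqrt\rho\,)$ queries.
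Each of these $\softO(\sqrt n\,)$ queries uses fresh randomness and fails
with probability $O(n^{-7})$. The total failure probability is
$O(n^{-3})$.

The queries dominate the running time. Since $\rho\le\ell$ and $s\le m$,
the time is at most $\softO(\sqrt\ell\,)$ times the bound of
Theorem~\ref{thm:support}. A phase with $s\le n$ takes
$\softO(\sqrt n\cdot n^2)$ time, which is within both of the other claimed
bounds. A phase with $s>n$ takes time
\[
  \softO\Bigl(\frac n{\sqrt s}\min\{sn,\ n^{2+\mu}\}\Bigr)
  =\softO\Bigl(\min\Bigl\{n^2\sqrt s,\ \frac{n^{3+\mu}}{\sqrt s}\Bigr\}\Bigr).
\]
The last minimum is at most $n^2\sqrt m$. It is also at most the geometric
mean of its two terms, which is $n^{(5+\mu)/2}$.
\end{proof}

\section*{AI methodology}
The arguments and the text of this paper were produced by an AI system.
They have not been refereed or checked by computer.

\end{document}
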